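\documentclass[11pt]{article}
\usepackage[margin=28truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{\bf Scaling variables and sharp asymptotic profiles for the
compressible Euler equations with damping and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of weak solutions with finite mass and
energy to the isentropic Euler equations with effective friction. In every
dimension $n$, for every adiabatic exponent $\gamma>1$ and for data of any size,
the density converges in $L^1$ to the Barenblatt solution. For data with a
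finite second moment we obtain the optimal rate. When the friction is constant,
this rate is $t^{-1/(n(\gamma-1)+2)}$, and we identify the second term of the
expansion. The argument is an energy method in scaling variables, in which the
Wasserstein distance plays the part of the primitive of the remainder.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the isentropic Euler equations with
friction
\begin{align}
\label{eu}
\left\{\begin{array}{ll}
\rho_t+\dv(\rho u)=0,& t>0,\ x\in\R^n,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho^\gamma=-b(t)\rho u,& t>0,\ x\in\R^n,\\
\rho(0,x)=\rho_0(x),\quad (\rho u)(0,x)=\rho_0(x)u_0(x),& x\in\R^n.
\end{array}\right.
\end{align}
Here $\gamma>1$, the gas has finite total mass, and $b(t)\sim(1+t)^{-\beta}$
with $-1\le\beta<1$. The classical case is $b=1$. For large times the inertia
should become negligible. Then the momentum equation reduces to Darcy's law, and
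$\rho$ should behave like the Barenblatt solution of the porous medium equation
\begin{align}
\label{pme}
b(t)\rho_t=\Delta\rho^\gamma .
\end{align}
Our aim is to prove this for arbitrary weak solutions, which may contain shocks
and vacuum, and to find the exact size of the error.

Let us review the known results, taking $b=1$ unless stated otherwise. For
\eqref{pme} itself, all nonnegative integrable solutions approach the Barenblatt
solution in $L^1$ (see \cite{Va}). The entropy methods of Carrillo and Toscani
\cite{CT}, Otto \cite{Ot} and Del Pino and Dolbeault \cite{DD} lead to the rate
\begin{align}
\label{rate}
t^{-1/(n(\gamma-1)+2)}
\end{align}
for data with a finite second moment, and translations show that it is optimal.
For $n=1$, Carrillo, Di Francesco and Toscani \cite{CDT} showed that matching
the centers of mass improves the convergence in the Wasserstein distance.

For the system \eqref{eu}, Hsiao and Liu \cite{HL} justified Darcy's law for
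small smooth solutions away from vacuum. Liu \cite{Li} found explicit solutions
of finite mass which approach the Barenblatt solution, and this raised the
question whether general solutions do so. For $n=1$, Huang, Marcati and Pan
\cite{HMP} proved convergence of bounded entropy solutions in certain $L^p$
norms. Huang, Pan and Wang \cite{HPW} obtained $L^1$ convergence for
$1<\gamma<3$ at the rate $t^{-1/(4(\gamma+1))+\eta}$, with $\eta>0$ arbitrary.
This exponent is a quarter of the one in \eqref{rate}. It was improved for
$\gamma\ge2$ by Geng and Huang \cite{GH}, and time-dependent friction was
treated by Geng, Huang and Wu \cite{GHW}. These proofs use the primitive of the
difference of the two densities and the large family of entropies of the
one-dimensional system.

Much finer information is available for small smooth perturbations of the
Barenblatt solution with a physical vacuum boundary; see Luo and Zeng \cite{LZ}
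for $n=1$ and Zeng \cite{Ze17,Ze22} for higher dimensions. In other settings,
Eiter and Schindler \cite{ES} applied the relative entropy method in parabolic
scaling variables to flows of infinite mass, and Carrillo, Choi and Tse
\cite{CCT} proved convergence to equilibrium in the Wasserstein distance for
damped Euler equations with confining and interaction forces. We also recall
recent preprints of J.-R. Luo and T.-J. Xiao on convergence rates for \eqref{eu}
by entropy methods, possibly covering $n\ge2$. We could not consult them, and we
claim no priority for the mere convergence of well localized solutions. To our
knowledge, however, the rate \eqref{rate} has not been reached for weak
solutions, even for $n=1$ and compactly supported data.

In this paper we first prove $L^1$ convergence for all $n\ge1$ and $\gamma>1$,
assuming of the data only that the mass and the energy are finite. If the second
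moment is also finite, we obtain the rate \eqref{rate} without loss, and we
compute the leading term of the error. It is a translation of the Barenblatt
solution by an explicit vector. We also find the optimal rate for time-dependent
friction, where a threshold value of $\beta$ appears.

Our strategy comes from the work of Wakasugi \cite{Wa} on the semilinear damped
wave equation, which develops the method of Gallay and Raugel \cite{GR}. There
one uses scaling variables adapted to $b(t)$, so that the inertial term acquires
an exponentially small coefficient. The decay of the remainder then comes from
an energy built on its primitive, which for $n\ge2$ is replaced by a fractional
integral. In our problem the diffusion is nonlinear and degenerate, and the
remainder is not small. We therefore replace the norm of the primitive by the
Wasserstein distance to the profile. For $n=1$ this is the $L^2$ distance
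between the inverse functions of the two primitives.

The idea of differentiating this distance twice along a damped flow is taken
from \cite{CCT}. Two further ingredients are needed here. First, we prove the
resulting inequality for weak solutions in any dimension. The point is that
mollification creates a nonnegative Reynolds stress, which has a favorable sign
against the gradient of a convex function (a related duality appears in
\cite{CSW}). Second, we use the deficit in the transport--entropy inequality to
show that only translations decay at the slowest rate.

Section 2 contains the assumptions and the results. They are proved in Section 3,
except for two propositions on optimal transport, whose proofs occupy Section 4.

We close with some notation. Positive constants are denoted by $C$ and $c$; they
may depend on the solution but not on time. We write $g\sim h$ if
$ch\le g\le Ch$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Integrals without a
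domain are over $\R^n$. A dot stands for $d/dt$ and a prime for $d/ds$, where
$s$ is the scaled time. Differential inequalities are understood in the sense of
distributions. For nonnegative densities $g_0,g_1$ with equal mass and finite
second moments,
\[
W_2(g_0,g_1)^2=\min_\pi\iint|x-z|^2\,d\pi(x,z),
\]
where $\pi$ runs over the couplings of $g_0$ and $g_1$, that is, the nonnegative
measures with these marginals.

\section{Main results}

We work under the following hypotheses.

\medskip
\noindent{\bf Assumptions}
\begin{itemize}
\item[(i)] $n\ge1$, $\gamma>1$, $\rho_0\ge0$, $M:=\int\rho_0\,dx\in(0,\infty)$
and $\int(\rho_0|u_0|^2+\rho_0^\gamma)\,dx<\infty$.
\item[(ii)] The function $b$ is smooth on $[0,\infty)$ and, for some
$\beta\in[-1,1)$,
\[
b(t)\sim(1+t)^{-\beta},\qquad |\dot b(t)|\le C(1+t)^{-1}b(t).
\]
\item[(iii)] The pair $(\rho,u)$ is a finite energy weak solution. This means
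that $\rho\ge0$, that $\rho$, $\rho|u|^2$ and $\rho^\gamma$ belong to
$L^\infty_{\rm loc}([0,\infty);L^1(\R^n))$, that \eqref{eu} and its initial
conditions hold in the sense of distributions, and that
\begin{align}
\label{en}
\frac{d}{dt}\Big(\frac{\mathcal K}{2}+\frac{\mathcal P}{\gamma-1}\Big)
+b\,\mathcal K\le0\quad\text{on }(0,\infty),\qquad
\mathcal K=\int\rho|u|^2dx,\quad \mathcal P=\int\rho^\gamma dx .
\end{align}
We always take the representative of $\rho$ which is weakly continuous in time
with values in $L^\gamma(\R^n)$.
\end{itemize}

\begin{remark}
For $n=1$, the entropy solutions studied in \cite{HMP,HPW,GH}, which exist
globally for large bounded data, satisfy (iii) when the mass is finite. Indeed,
$\rho$ and $u$ are bounded, and \eqref{en} follows by integrating the entropy
inequality for the mechanical energy. For $n\ge2$, the existence of finite
energy weak solutions for general data is a separate problem, which we do not
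address. Our results apply to every such solution, and require no uniqueness,
symmetry, pointwise bound or local energy inequality.
\end{remark}

To describe the profile, we set $\kappa=n(\gamma-1)$ and
\[
\varphi(y)=\Big(\frac{\gamma-1}{2\gamma}\,(r_0^2-|y|^2)_+\Big)^{1/(\gamma-1)},
\qquad \varphi_r(x)=r^{-n}\varphi(x/r),
\]
where $r_0>0$ is fixed by $\int\varphi\,dy=M$. The Barenblatt solution of
\eqref{pme} with mass $M$ is
\[
\mathcal U(t,x)=\varphi_{R_B(t)}(x),\qquad
R_B(t)=\big((\kappa+2)B(t)\big)^{1/(\kappa+2)},\qquad
B(t)=\int_0^t\frac{d\tau}{b(\tau)} .
\]

\begin{theorem}\label{thm1}
Under Assumptions (i)--(iii),
\[
\lim_{t\to\infty}\|\rho(t)-\mathcal U(t)\|_{L^1}=0 .
\]
If $\beta<\kappa/(\kappa+4)$, in particular if $b$ is constant, then for
$t\ge1$,
\begin{align}
\label{tailrate}
\|\rho(t)-\mathcal U(t)\|_{L^1}^2
\le C\int\min\Big\{1,\frac{\langle x\rangle^2}{R_B(t)^2}\Big\}\rho_0(x)\,dx .
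\end{align}
\end{theorem}

For the sharp result we assume in addition that
\begin{align}
\label{mom}
\int|x|^2\rho_0(x)\,dx<\infty ,
\end{align}
and we put
\[
x_*=\frac1M\int(x+b_*u_0)\rho_0\,dx,\qquad
b_*=\int_0^\infty e^{-\int_0^tb(\tau)d\tau}dt,\qquad
\beta_*=\frac{\kappa+1}{\kappa+3}.
\]
Let $R(t)$ be the solution of
\begin{align}
\label{ode}
\ddot R+b\dot R=R^{-\kappa-1},\qquad R(0)=1,\quad \dot R(0)=1/b(0).
\end{align}
We shall see that $R/R_B\to1$. The pair
\[
\bar\rho(t,x)=\varphi_{R(t)}(x-x_*),\qquad
\bar u(t,x)=\frac{\dot R(t)}{R(t)}(x-x_*)
\]
solves the equations in \eqref{eu}. For $b=1$ it is one of Liu's solutions
\cite{Li}.

\begin{theorem}\label{thm2}
Suppose that Assumptions (i)--(iii) and \eqref{mom} hold. Then, as $t\to\infty$,
\begin{gather}
\label{main1}
W_2(\rho(t),\bar\rho(t))\to0,\qquad
\|\rho(t)-\bar\rho(t)\|_{L^1}=o\big(B(t)^{-1/(\kappa+2)}\big),\\
\label{main2}
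\int_t^\infty b(\tau)\int\rho|u-\bar u|^2\,dx\,d\tau=o\big(B(t)^{-1}\big).
\end{gather}
Moreover, the following hold.
\begin{itemize}
\item[(a)] If $\beta<\beta_*$, then
\[
\|\rho(t)-\mathcal U(t)+x_*\cdot\nabla\mathcal U(t)\|_{L^1}
=o\big(B(t)^{-1/(\kappa+2)}\big),
\]
and hence
\begin{align}
\label{limit}
\lim_{t\to\infty}R_B(t)\|\rho(t)-\mathcal U(t)\|_{L^1}
=|x_*|\,\|\partial_1\varphi\|_{L^1}.
\end{align}
\item[(b)] If $\beta\ge\beta_*$, then
$\|\rho(t)-\mathcal U(t)\|_{L^1}=O(t^{\beta-1})$. If $\beta>\beta_*$ and
$b(t)=b_0(1+t)^{-\beta}$ with $b_0>0$, then
$\|\rho(t)-\mathcal U(t)\|_{L^1}\sim t^{\beta-1}$ for large $t$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) For $n=1$ and $b=1$, formula \eqref{limit} reads
\[
\|\rho(t)-\mathcal U(t)\|_{L^1}
=\big(2\varphi(0)|x_*|+o(1)\big)\big((\gamma+1)t\big)^{-1/(\gamma+1)} .
\]
In every dimension, the rate \eqref{rate} is attained exactly when $x_*\ne0$.

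(ii) The distance $W_2$ in \eqref{main1} is measured in the original variables.
It tends to zero although the support of $\bar\rho$ expands without bound.

(iii) We have
$\int_t^\infty b\int\bar\rho|\bar u|^2dx\,d\tau\sim B(t)^{-\kappa/(\kappa+2)}$
for $t\ge1$. Thus \eqref{main2} says that, in the mean, the relative error of
the velocity is also $o(B(t)^{-1/(\kappa+2)})$.

(iv) When \eqref{mom} fails, we do not claim that \eqref{tailrate} is optimal,
or that it contains the known one-dimensional estimates.
\end{remark}

\section{Proof of the main theorems}

\subsection{Scaling variables}

By Lemma \ref{lem_R} below, $R$ increases from $1$ to $\infty$. We define
\[
s=\log R(t),\qquad y=\frac{x}{R(t)},\qquad
\rho(t,x)=R(t)^{-n}f(s,y),\qquad u(t,x)=\dot R(t)\big(y+v(s,y)\big).
\]
A rescaling by the solution of a second order equation was used for isothermal
fluids in \cite{CCH}. By \eqref{ode}, the equations \eqref{eu} become
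\begin{align}
\label{sc}
\left\{\begin{array}{l}
f_s+\dv(fv)=0,\\[2pt]
\varepsilon\big((fv)_s+\dv(fv\otimes v)+fv\big)+fv+\nabla f^\gamma+yf=0,
\end{array}\right.
\qquad \varepsilon(s)=R^\kappa\dot R^2 .
\end{align}
The friction now enters only through $\varepsilon$. Since
\begin{align}
\label{phi}
\nabla\varphi^\gamma+y\varphi=0,
\end{align}
the pair $(\varphi,0)$ is a stationary solution. We write
\[
P(s)=\int f^\gamma dy,\qquad N(s)=\int f|y+v|^2dy,\qquad
P_*=\int\varphi^\gamma dy,\qquad I_*=\frac12\int|y|^2\varphi\,dy .
\]
Then $\mathcal P=e^{-\kappa s}P$ and $\mathcal K=e^{-\kappa s}\varepsilon N$, and
\eqref{phi} gives $2I_*=nP_*$. For a function $g$ of $s$, \eqref{ode} implies
\begin{align}
\label{rule}
\Big(\frac d{dt}+b\Big)(\dot R\,g)=R^{-\kappa-1}(\varepsilon g'+g).
\end{align}

\subsection{Preliminary lemmas}

We put $\lambda=\kappa+2$ if $\beta\le0$, and
$\lambda=(\kappa+2)(1-\beta)/(1+\beta)$ if $\beta>0$. Note that $\lambda>2$
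exactly when $\beta<\kappa/(\kappa+4)$.

\begin{lemma}\label{lem_R}
The solution of \eqref{ode} is global, $\dot R>0$, and $R^{\kappa+2}\sim1+B$.
The function $\zeta=b\dot RR^{\kappa+1}$ satisfies $\zeta\sim1$, and
\begin{align}
\label{eps}
\varepsilon'=\kappa\varepsilon+2(1-\zeta),\qquad
\varepsilon+|\varepsilon'|\le\theta(s):=C_0e^{-\lambda s}
\end{align}
for some $C_0>0$. As $t\to\infty$, we have $R/R_B-1=o(R^{-1})$ if
$\beta<\beta_*$, and $R/R_B-1=O(t^{\beta-1})$ if $\beta>0$. If
$b=b_0(1+t)^{-\beta}$ with $\beta>0$, then $R/R_B-1\sim t^{\beta-1}$ for large
$t$.
\end{lemma}

\begin{proof}
We begin with a comparison principle. Let $h>0$ satisfy $|\dot h|\le Ch/(1+t)$.
Since $(1+t)b\to\infty$, we have $(\frac d{dt}+b)(h/b)=(1+o(1))h$. Moreover,
$\exp(-\int_0^tb)$ decays faster than any power of $t$. Therefore
\begin{align}
\label{comp}
\dot g+bg=O(h)\ \Longrightarrow\ g=O(h/b),\qquad
\dot g+bg\sim h\ \Longrightarrow\ g\sim h/b,
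\end{align}
where all relations are meant for large $t$.

By \eqref{ode}, $\dot R\exp(\int_0^tb)$ is increasing. Hence $\dot R>0$,
$R\ge1$, and the solution is global. Direct differentiation gives the identity
in \eqref{eps} and
\begin{align}
\label{zeta}
\dot\zeta+b(\zeta-1)=\Big(\frac{\dot b}{b}+(\kappa+1)\frac{\dot R}{R}\Big)\zeta,
\qquad \frac d{dt}R^{\kappa+2}=(\kappa+2)\frac{\zeta}{b},\qquad \zeta(0)=1 .
\end{align}
As $|\dot b|/b\le Cb$, we get $\dot\zeta\ge b(1-C\zeta)$. Thus $\zeta\ge c$ and
$R^{\kappa+2}\ge c(1+B)$.

Because $b(1+B)\ge c(1+t)$, we may apply \eqref{comp} to $g=\dot R$ and
$h=(1+B)^{-(\kappa+1)/(\kappa+2)}$. This yields $\dot R\le Ch/b$, and by
integration $R^{\kappa+2}\le C(1+B)$. Consequently $\zeta\le C$ and
$\dot R/R\le C/(1+t)$. Now \eqref{zeta}, \eqref{comp} and
$\varepsilon=\zeta\dot R/(bR)$ show that
\[
|\zeta-1|+\varepsilon\le C(1+t)^{\beta-1}\le Ce^{-\lambda s},
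\]
which completes the proof of \eqref{eps}.

Next, \eqref{zeta} implies
\[
R^{\kappa+2}-R_B^{\kappa+2}=1+(\kappa+2)\int_0^t\frac{\zeta-1}{b}\,d\tau .
\]
Hence $R/R_B-1$ is $O(B^{-1})$ for $\beta<0$, $O(t^{-1}\log t)$ for $\beta=0$,
and $O(t^{\beta-1})$ for $\beta>0$. This is $o(R^{-1})$ when $\beta<\beta_*$.
Finally, let $b=b_0(1+t)^{-\beta}$ with $\beta>0$. Then
$t\dot R/R\to(1+\beta)/(\kappa+2)$, so $t$ times the right-hand side of the
first equation in \eqref{zeta} tends to $(\kappa+1-\beta)/(\kappa+2)>0$. By
\eqref{comp}, $\zeta-1\sim t^{\beta-1}$, and the last assertion follows.
\end{proof}

We record two consequences. The first is
\begin{align}
\label{dt}
b^{-1}R^{-\kappa}\,dt=\zeta^{-1}e^{2s}\,ds .
\end{align}
For the second, note that $b\,\mathcal K\,dt=e^{-\kappa s}\zeta N\,ds$. By the
identity in \eqref{eps}, the energy inequality \eqref{en} takes the form
\begin{align}
\label{en_sc}
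\frac\varepsilon2N'+\frac{P'}{\gamma-1}+N-nP\le0 .
\end{align}

\begin{lemma}\label{lem_mom}
The mass of $\rho(t)$ equals $M$. Under \eqref{mom}, its second moment is
locally bounded in $t$. Let $\Phi$ be a smooth function which is constant
outside a compact set or, under \eqref{mom}, has bounded second derivatives.
Then $m(t)=\int\Phi\rho\,dx$ satisfies
\begin{align}
\label{vir}
\dot m=\int\rho u\cdot\nabla\Phi\,dx,\qquad
\ddot m+b\dot m=F:=\int\big(\rho\,u\cdot(\nabla^2\Phi)u+\rho^\gamma\Delta\Phi\big)dx,
\end{align}
and
\begin{align}
\label{duh}
m(t)=\int\Phi\rho_0\,dx+\Gamma(t,0)\int\rho_0u_0\cdot\nabla\Phi\,dx
+\int_0^t\Gamma(t,\tau)F(\tau)\,d\tau ,
\end{align}
where $\Gamma(t,\tau)=\int_\tau^t\exp(-\int_\tau^\sigma b)\,d\sigma$ satisfies
$0\le\Gamma(t,\tau)\le C/b(\tau)$.
\end{lemma}

\begin{proof}
Let $\chi_j=\chi(\cdot/j)$ be standard cut-off functions. Testing the continuity
equation with $\chi_j$ gives the conservation of mass. The gradients of
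$\chi_j\langle x\rangle$ are uniformly bounded, so
$m_j=\int\chi_j^2\langle x\rangle^2\rho\,dx$ satisfies
$\dot m_j\le C(m_j\mathcal K)^{1/2}$. This bounds the second moment. We then
test the two equations with $\chi_j\Phi$ and $\chi_j\nabla\Phi$ and let
$j\to\infty$. Dominated convergence gives \eqref{vir} together with the initial
values of $m$ and $\dot m$, and \eqref{duh} follows. Finally, for large $\sigma$,
\[
-\frac{d}{d\sigma}\Big(\frac{e^{-\int_\tau^\sigma b}}{b(\sigma)}\Big)
=\Big(1+\frac{\dot b(\sigma)}{b(\sigma)^2}\Big)e^{-\int_\tau^\sigma b}
\ge\frac12e^{-\int_\tau^\sigma b}.
\]
Thus $\Gamma(\infty,\tau)\le2/b(\tau)$ for large $\tau$, and
$\Gamma(\infty,\cdot)$ is continuous on $[0,\infty)$.
\end{proof}

The next lemma is a form of the Csisz\'ar--Kullback inequality
(cf.\ \cite{CT,Ot}). We write $\mathcal B=\{|y|<r_0\}$.

\begin{lemma}\label{lem_ck}
Let $\Phi$ be continuous, with $\Phi=|y|^2/2$ on $\mathcal B$ and
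$\Phi\ge r_0^2/2$ outside $\mathcal B$. Then every $f\ge0$ of mass $M$ satisfies
\[
\|f-\varphi\|_{L^1}^2\le C\Big(\frac{1}{\gamma-1}\int(f^\gamma-\varphi^\gamma)\,dy
+\int\Phi f\,dy-I_*\Big).
\]
\end{lemma}

\begin{proof}
Since $\frac\gamma{\gamma-1}\varphi^{\gamma-1}=\frac12(r_0^2-|y|^2)_+$ and the
masses agree, the quantity in parentheses equals
\[
\int\frac{f^\gamma-\varphi^\gamma-\gamma\varphi^{\gamma-1}(f-\varphi)}{\gamma-1}\,dy
+\int_{\R^n\setminus\mathcal B}\Big(\Phi-\frac{r_0^2}{2}\Big)f\,dy .
\]
Both integrands are nonnegative, and the first is at least
$c\varphi^{\gamma-2}(\varphi-f)^2$ where $f<\varphi$. Now
$\|f-\varphi\|_{L^1}=2\int(\varphi-f)_+dy$, and
$\int_{\mathcal B}\varphi^{2-\gamma}dy<\infty$ because
$(2-\gamma)/(\gamma-1)>-1$. The Schwarz inequality concludes the proof.
\end{proof}

We also note that $\varphi\in W^{1,1}(\R^n)$ has compact support. Therefore, as
$h\to0$ and $r\to1$,
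\begin{align}
\label{shift}
\|\varphi(\cdot-h)-\varphi+h\cdot\nabla\varphi\|_{L^1}=o(|h|),\qquad
\|\varphi_r-\varphi\|_{L^1}=\big(\|\dv(y\varphi)\|_{L^1}+o(1)\big)|r-1| .
\end{align}

\subsection{A substitute for the primitive}

For a density $g\in L^\gamma$ of mass $M$ with a finite second moment, we define
\begin{gather*}
I[g]=\frac12\int|y|^2g\,dy,\qquad Q[g]=\max_\pi\iint y\cdot z\,d\pi(y,z),\\
\Psi[g]=\frac12W_2(g,\varphi)^2=I[g]+I_*-Q[g],\\
H[g]=\frac1{\gamma-1}\int(g^\gamma-\varphi^\gamma)\,dy+I[g]-I_*,\qquad
L[g]=H[g]-\Psi[g],
\end{gather*}
where $\pi$ runs over the couplings of $g$ and $\varphi$. The following two
propositions are proved in Section 4.

\begin{proposition}\label{prop_V}
Under Assumptions (i)--(iii), there exists
$\mathcal V\in L^\infty_{\rm loc}(0,\infty)$ such that
\begin{align}
\label{V}
\mathcal V^2\le nP_*\mathcal K,\qquad
\dot{\mathcal V}+b\mathcal V\ge nP_*\Big(\frac{\mathcal P}{P_*}\Big)^{1+1/\kappa}.
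\end{align}
Under \eqref{mom}, one can take $\mathcal V=\frac d{dt}Q[\rho(t)]$.
\end{proposition}

\begin{proposition}\label{prop_L}
Let $g$ be as above, with $\int yg\,dy=0$. Then $L[g]\ge0$ and
\begin{gather}
\label{L1}
\int_{|y|>2r_0}g^\gamma dy\le CL[g],\qquad
\int_{|y|>2r_0}|y|^2g\,dy\le8\Psi[g],\\
\label{L2}
\Psi[g]\le CL[g]+\int_{|y|>4r_0}|y|^2g\,dy,
\end{gather}
where $C$ depends only on $n$, $\gamma$ and $M$.
\end{proposition}

Let us write $\mathcal V(t)=\dot R(t)V(s)$. By \eqref{rule} and the convexity of
$r\mapsto r^{1+1/\kappa}$, the inequalities \eqref{V} imply
\begin{align}
\label{V_sc}
V^2\le nP_*N,\qquad \varepsilon V'+V\ge nP+\frac{P-P_*}{\gamma-1}.
\end{align}

\subsection{Proof of Theorem \ref{thm1}}

We first show that $P$ cannot exceed $P_*$ asymptotically. Put
\[
p=\frac{P-P_*}{\gamma-1},\qquad w=V-nP_*,\qquad k=N-2V+nP_* .
\]
By \eqref{V_sc}, $k\ge w^2/(nP_*)$, and so $k/2-w\ge-nP_*/2$. In these terms
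\eqref{en_sc} and \eqref{V_sc} read
\[
\frac\varepsilon2k'+\varepsilon w'+p'+k+2w-\kappa p\le0,\qquad
\varepsilon w'+w\ge(\kappa+1)p .
\]
We subtract twice the second inequality from the first. For
$Z=p+\varepsilon(k/2-w)$ and large $s$, this gives
\[
Z'+(\kappa+2)Z+k\le\big(\varepsilon'+(\kappa+2)\varepsilon\big)\Big(\frac k2-w\Big)
\le\frac k2+Ce^{-2\lambda s}.
\]
Since $\lambda\le\kappa+2$, it follows that $Z\le Ce^{-\lambda s}$ for almost
all large $s$. As $Z$ is bounded below, it also follows that
$\int_s^{s+1}k\,d\sigma\le C$. Now $p\le Z+nP_*\varepsilon/2$ and $N\le C(1+k)$,
and both $P$ and $N$ are essentially bounded on bounded intervals. Hence
\begin{align}
\label{PN}
P(s)\le P_*+Ce^{-\lambda s},\qquad \int_s^{s+1}N\,d\sigma\le C\qquad(s\ge0).
\end{align}
The first bound holds for every $s$ by weak lower semicontinuity.

Next we estimate a truncated second moment. Let $\Phi(y)=\omega(|y|^2/2)$, where
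$\omega$ is smooth, concave and nondecreasing, $\omega(r)=r$ for $r\le r_0^2/2$,
and $\omega$ is constant for large $r$. Then $\nabla^2\Phi\le\Id$. We fix $t$
and apply \eqref{duh} to $R(t)^2\Phi(x/R(t))$, for which
$F\le\mathcal K+n\mathcal P$. On the other hand,
\[
\Big(\frac{d^2}{dt^2}+b\frac d{dt}\Big)(R^2I_*)=2I_*\dot R^2+nP_*R^{-\kappa},
\qquad\text{so}\qquad
R(t)^2I_*\ge nP_*\int_0^t\Gamma(t,\tau)R(\tau)^{-\kappa}d\tau .
\]
Subtracting, and using \eqref{dt} and the bound for $\Gamma$, we obtain
\[
e^{2s}\Big(\int\Phi f\,dy-I_*\Big)
\le C\int\big(\min\{|x|^2,R(t)^2\}+|u_0|^2\big)\rho_0\,dx
+C\int_0^se^{2\sigma}\big(\varepsilon N+(P-P_*)_+\big)d\sigma .
\]
Lemma \ref{lem_ck} and \eqref{PN} now yield
\[
\|\rho(t)-\varphi_{R(t)}\|_{L^1}^2
\le C\int\min\Big\{1,\frac{\langle x\rangle^2}{R(t)^2}\Big\}\rho_0\,dx
+Ce^{-\lambda s}+Ce^{-2s}\int_0^se^{(2-\lambda)\sigma}d\sigma .
\]
The right-hand side tends to zero. If $\lambda>2$, its last two terms are
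$O(R^{-2})$, and so are bounded by a multiple of the first. Finally, by
\eqref{shift} and Lemma \ref{lem_R}, $\|\varphi_{R(t)}-\mathcal U(t)\|_{L^1}$
tends to zero, and it is $o(R^{-1})$ for $\beta<\beta_*$. Since
$\kappa/(\kappa+4)<\beta_*$, Theorem \ref{thm1} follows.\qed

\subsection{Energy estimates}

From now on we assume \eqref{mom}. We first separate the translation mode. By
\eqref{vir}, the center of mass $x_c(t)=M^{-1}\int x\rho\,dx$ solves
$\ddot x_c+b\dot x_c=0$, and $M\dot x_c=\int\rho u\,dx$. Hence
\begin{align}
\label{center}
|x_c(t)-x_*|+|\dot x_c(t)|\le C\exp(-ct^{1-\beta}).
\end{align}
The pair $\rho(t,x+x_c(t))$, $u(t,x+x_c(t))-\dot x_c(t)$ solves the same
equations. It also satisfies \eqref{en}, because $\mathcal K$ is replaced by
$\mathcal K-M|\dot x_c|^2$ and $\frac12\frac d{dt}|\dot x_c|^2+b|\dot x_c|^2=0$.
Until the last step of the proof we work with this centered solution. Thus
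$\int yf\,dy=0$, and Proposition \ref{prop_L} applies to $f(s)$.

We write $I(s)=I[f(s)]$, and similarly for $Q,\Psi,H,L$. We also set
$K(s)=\int f|v|^2dy$. A narrowly continuous solution of the continuity equation
satisfies
\begin{align}
\label{bb}
W_2(f(s_1),f(s_2))\le\int_{s_1}^{s_2}K^{1/2}ds
\end{align}
(see \cite[Theorem 8.3.1]{AGS}). Hence $\Psi$ is locally Lipschitz, and almost
everywhere
\begin{align}
\label{dPsi}
|\Psi'|\le(2\Psi K)^{1/2}.
\end{align}
Our energies are
\[
E_0=\Psi+\varepsilon\Psi',\qquad
E_1=H+\frac\varepsilon2K=\Psi+L+\frac\varepsilon2K,\qquad
E_2=E_0+8\theta E_1 .
\]
The two terms of $E_0$ correspond to the squared norm of the primitive and to
the cross term in \cite{GR,Wa}.

\begin{lemma}\label{lem_en}
On $(0,\infty)$ we have
\begin{gather}
\label{E0}
E_0'+2E_0+L\le\varepsilon K+(\varepsilon+\varepsilon')\Psi',\\
\label{E1}
E_1'+\Big(1+\varepsilon-\frac{\varepsilon'}2\Big)K\le0 .
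\end{gather}
\end{lemma}

\begin{proof}
We use \eqref{vir} with $\Phi=|x|^2/2$. Then $m=R^2I$ and
$\dot m=\dot Re^s(2I+I')$. The first identity in \eqref{vir} gives
$I'=\int fv\cdot y\,dy$, so that $N=K+2I'+2I$. By \eqref{rule}, the second one
becomes $\varepsilon(I''+3I'+2I)+I'+2I=\varepsilon N+nP$, that is,
\begin{align}
\label{I}
\varepsilon I''+(1+\varepsilon)I'+2I=\varepsilon K+nP .
\end{align}
Inserting $N=K+2I'+2I$ into \eqref{en_sc} and using \eqref{I}, we find
\[
\frac\varepsilon2K'+\frac{P'}{\gamma-1}+I'+(1+\varepsilon)K\le0,
\]
which is \eqref{E1}.

Since $Q[\rho(t)]=R(t)Q(s)$, we may take $V=Q+Q'$ in \eqref{V_sc}. Therefore
\[
\varepsilon Q''+(1+\varepsilon)Q'+Q\ge nP+\frac{P-P_*}{\gamma-1}.
\]
Subtracting this from \eqref{I}, we obtain
\[
\varepsilon\Psi''+(1+\varepsilon)\Psi'
\le\varepsilon K-\frac{P-P_*}{\gamma-1}-2I+Q
=\varepsilon K-H-\Psi=\varepsilon K-2\Psi-L .
\]
This is equivalent to \eqref{E0}.
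\end{proof}

We fix $s_0>0$ so that $\theta(s_0)\le1/32$. By \eqref{E1},
\begin{align}
\label{mono}
E_1'+\frac12K\le0\qquad(s>s_0).
\end{align}

\begin{proposition}\label{prop_ap}
We have
\[
\sup_{s\ge0}e^{2s}\Psi(s)+\int_0^\infty e^{2s}(L+\varepsilon K)\,ds<\infty .
\]
\end{proposition}

\begin{proof}
Let $s>s_0$. By \eqref{eps} and \eqref{dPsi}, the right-hand side of \eqref{E0}
is at most $\theta(\Psi+\frac32K)$. Since $\theta'\le0$ and $E_1\ge0$,
\eqref{mono} gives
\[
(8\theta E_1)'+16\theta E_1\le-4\theta K+16\theta(\Psi+L)+8\theta\varepsilon K .
\]
Adding this to \eqref{E0}, we get
\[
E_2'+2E_2+\frac12L+2\theta K\le17\theta\Psi .
\]
Moreover, $\varepsilon|\Psi'|\le\Psi/2+\varepsilon^2K$ and
$8\theta E_1\ge\varepsilon^2K$, so that $E_2\ge\Psi/2$. Thus
\[
(e^{2s}E_2)'+e^{2s}\Big(\frac12L+2\theta K\Big)\le34\,\theta\,e^{2s}E_2 .
\]
Since $\theta$ is integrable and $\varepsilon\le\theta$, Gronwall's lemma proves
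the assertion on $(s_0+1,\infty)$. On bounded intervals, $\Psi$, $L$ and $K$ are
essentially bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}: asymptotic behavior}

We claim that the distant part of the gas is negligible:
\begin{align}
\label{tail}
\lim_{s\to\infty}e^{2s}\int_{|y|>4r_0}|y|^2f(s,y)\,dy=0 .
\end{align}
Take a smooth $\Phi\ge0$ with $\Phi=0$ for $|y|\le2r_0$ and $\Phi=|y|^2$ for
$|y|\ge4r_0$. Let $\Omega_t=\{|x|>2r_0R(t)\}$. By \eqref{duh}, applied to
$R(t)^2\Phi(x/R(t))$ for fixed $t$, the quantity in \eqref{tail} is at most
\begin{align}
\label{tail2}
C\int_{\Omega_t}(|x|^2+|u_0|^2)\rho_0\,dx
+C\int_0^t\frac1{b(\tau)}\int_{\Omega_t}(\rho|u|^2+\rho^\gamma)(\tau,x)\,dx\,d\tau .
\end{align}
We have $\Omega_t\subset\Omega_\tau$ for $\tau\le t$. Furthermore, by \eqref{dt},
\eqref{L1} and Proposition \ref{prop_ap},
\begin{align*}
\int_0^\infty\frac1{b(\tau)}\int_{\Omega_\tau}(\rho|u|^2+\rho^\gamma)\,dx\,d\tau
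&\le C\int_0^\infty e^{2s}\int_{|y|>2r_0}\big(\varepsilon f|y+v|^2+f^\gamma\big)dy\,ds\\
&\le C\int_0^\infty e^{2s}(\varepsilon\Psi+\varepsilon K+L)\,ds<\infty .
\end{align*}
The sets $\Omega_t$ decrease to the empty set. Hence \eqref{tail2} tends to zero
by dominated convergence, and \eqref{tail} is proved.

From \eqref{L2} and \eqref{tail} we deduce
$e^{2s}E_1\le Ce^{2s}(L+\varepsilon K)+o(1)$. By Proposition \ref{prop_ap}, this
implies $\int_{s-1}^sE_1\,d\sigma=o(e^{-2s})$. On the other hand, \eqref{mono}
and $E_1\ge0$ show that, for almost every $s>s_0+1$,
\[
\max\Big\{H(s),\ \frac12\int_s^\infty K\,d\sigma\Big\}\le E_1(s)
\le\int_{s-1}^sE_1\,d\sigma .
\]
The inequality between the outer terms holds for every $s>s_0+1$, because $H$ is
lower semicontinuous in $s$. Since $\Psi\le H$, Lemma \ref{lem_ck} with
$\Phi=|y|^2/2$ leads to
\[
W_2(f(s),\varphi)^2+\|f(s)-\varphi\|_{L^1}^2+\int_s^\infty K\,d\sigma=o(e^{-2s}).
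\]
In the original variables this says that $W_2(\rho(t),\varphi_{R(t)})\to0$, that
$\|\rho(t)-\varphi_{R(t)}\|_{L^1}=o(R^{-1})$, and that
\[
\int_t^\infty b\int\rho\,\Big|u-\frac{\dot R}Rx\Big|^2dx\,d\tau
=\int_s^\infty e^{-\kappa\sigma}\zeta K\,d\sigma=o\big(R(t)^{-\kappa-2}\big).
\]
We now undo the centering. By \eqref{center}, the errors caused by replacing
$(x_c,\dot x_c)$ with $(x_*,0)$ decay faster than any power of $t$. This proves
\eqref{main1} and \eqref{main2}.

Finally, \eqref{shift} gives, for large $t$,
\begin{gather*}
\|\bar\rho(t)-\mathcal U(t,\cdot-x_*)\|_{L^1}\sim|R/R_B-1|,\\
\|\mathcal U(t,\cdot-x_*)-\mathcal U(t)+x_*\cdot\nabla\mathcal U(t)\|_{L^1}=o(R_B^{-1}).
\end{gather*}
Also,
$\|x_*\cdot\nabla\mathcal U(t)\|_{L^1}=R_B^{-1}|x_*|\|\partial_1\varphi\|_{L^1}$
by radial symmetry. Hence (a) follows from \eqref{main1} and Lemma \ref{lem_R}.
So does (b), since $R_B^{-1}=O(t^{\beta-1})$ for $\beta\ge\beta_*$ and
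$R_B^{-1}=o(t^{\beta-1})$ for $\beta>\beta_*$.\qed

\section{Estimates of the transport terms}

It remains to prove Propositions \ref{prop_V} and \ref{prop_L}. We rely on two
known results.

\begin{itemize}
\item[(T1)] (Brenier, McCann; see \cite{Mc} and
\cite[Theorems 2.12 and 4.8]{Vi}.) Let $g_0,g_1$ be densities of equal mass with
finite second moments. There is a convex function $\phi$ such that $\nabla\phi$
pushes $g_0$ forward to $g_1$ and induces an optimal coupling. Moreover,
$g_0=g_1(\nabla\phi)\det\nabla^2\phi$ holds $g_0$-almost everywhere. Here
$\nabla^2\phi$ is the density of the absolutely continuous part of the
distributional Hessian, which is a nonnegative matrix-valued measure on the
interior of the domain of $\phi$.
\item[(T2)] (\cite[Proposition 8.1.8]{AGS}.) Let $g(t)$ be a narrowly continuous
family of densities of mass $M$ solving $g_t+\dv(gU)=0$ on a compact time
interval, with $U$ smooth and $\iint g|U|\,dx\,dt<\infty$. Fix a time $t_1$ in
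this interval. For $g(t_1)$-almost every starting point, the trajectory of $U$
exists on the whole interval, and the flow pushes $g(t_1)$ forward to $g(t)$.
\end{itemize}

If $g_1=\varphi$ in (T1), we may take $\phi$ convex and $r_0$-Lipschitz on all
of $\R^n$. Indeed, it can be replaced by
$\sup_{|z|\le r_0}(x\cdot z-\phi^*(z))$, where $\phi^*$ is the Legendre
transform. We always make this choice.

The first lemma adapts the transport proof of the sharp Sobolev and
Gagliardo--Nirenberg inequalities by Cordero-Erausquin, Nazaret and Villani
\cite{CNV}.

\begin{lemma}\label{lem_stress}
Let $g\in L^\gamma$ be a density of mass $M$ with a finite second moment, and
let $T=\nabla\phi$ be the optimal map from $g$ to $\varphi$. If
$\Pi\in W^{1,1}(\R^n)$ is a smooth symmetric matrix field with
$\Pi\ge g^\gamma\Id$, then
\[
-\int\dv\Pi\cdot T\,dx\ge nP_*\Big(\frac1{P_*}\int g^\gamma dx\Big)^{1+1/\kappa}.
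\]
\end{lemma}

\begin{proof}
Let $J=\det\nabla^2\phi$, and let $\chi_j\ge0$ be cut-off functions as before.
The singular part of the Hessian of $\phi$ is nonnegative, so
\[
-\int\dv(\chi_j\Pi)\cdot T\,dx\ge\int\chi_j\,\Pi:\nabla^2\phi\,dx
\ge n\int\chi_j\,g^\gamma J^{1/n}dx .
\]
As $T$ is bounded, we can let $j\to\infty$. By (T1),
$P_*=\int g\,\varphi(T)^{\gamma-1}dx=\int_{g>0}g^\gamma J^{-\kappa/n}dx$.
H\"older's inequality therefore gives
\[
\int g^\gamma dx\le\Big(\int g^\gamma J^{1/n}dx\Big)^{\kappa/(\kappa+1)}P_*^{1/(\kappa+1)},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_V}]
\emph{Step 1: mollification.}
Let $\eta(t,x)=\eta_0(t)e^{-\langle x\rangle}$, where
$0\le\eta_0\in C_0^\infty(-1,1)$ and $\iint\eta=1$. For $0<\delta<1/2$, we denote
by $h^\delta$ the space-time convolution of $h$ with
$\delta^{-n-1}\eta(\cdot/\delta)$, for
$t\in\mathcal I_\delta=[2\delta,1/\delta]$. The kernel is chosen so that
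$\rho^\delta>0$ and $|\nabla h^\delta|\le\delta^{-1}|h|^\delta$. Define the
smooth fields
\[
U=\frac{(\rho u)^\delta}{\rho^\delta},\qquad a=U_t+U\cdot\nabla U,\qquad
\Pi=(\rho u\otimes u)^\delta-\rho^\delta U\otimes U+(\rho^\gamma)^\delta\Id .
\]
Mollifying \eqref{eu}, we obtain
\begin{align}
\label{moll}
\rho^\delta_t+\dv(\rho^\delta U)=0,\qquad
\rho^\delta(a+bU)=-\dv\Pi+e_\delta ,
\end{align}
where $e_\delta=b(\rho u)^\delta-(b\rho u)^\delta$. We have
$\|e_\delta(t)\|_{L^1}=O(\delta)$, locally uniformly in $t$.

The inequalities of Schwarz and Jensen give
\begin{align}
\label{Pi}
\Pi\ge(\rho^\delta)^\gamma\Id,\qquad
\rho^\delta|U|^2\le\frac{(|\rho u|^\delta)^2}{\rho^\delta}\le(\rho|u|^2)^\delta .
\end{align}
Together with the gradient bound for the kernel, the second estimate implies
\[
|\Pi|+|\nabla\Pi|+\rho^\delta(|U|+|a|)\le C_\delta(\rho+\rho|u|^2+\rho^\gamma)^\delta .
\]
Since $\eta_0$ is bounded, the right-hand side is dominated on
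$\mathcal I_\delta$ by an integrable function of $x$ alone. In particular
$\Pi(t)\in W^{1,1}$, and $\int\rho^\delta|U|\,dx$ and $\int\rho^\delta|a|\,dx$
are continuous in $t$.

\emph{Step 2: trajectories.}
Let $Y(t,x)$ be the flow of $U$ with $Y(1,x)=x$, and let
$\mu=\rho^\delta(1,x)dx$. By (T2), $Y$ is defined on $\mathcal I_\delta$ for
$\mu$-almost every $x$, and $Y(t)$ pushes $\mu$ forward to $\rho^\delta(t)$. The
functions $\dot Y=U(t,Y)$ and $\ddot Y=a(t,Y)$ are continuous in $t$ for almost
every $x$. By Step 1, their norms in $L^1(\mu)$ are continuous as well. Hence
they are continuous with values in $L^1(\mu)$.

To deal with infinite moments, we put $\mu_\ell=c_\ell1_{\{|x|\le\ell\}}\mu$,
where $c_\ell\ge1$ makes the mass equal to $M$. The set
$\{\ddot Y(t)+b(t)\dot Y(t):t\in\mathcal I_\delta\}$ is compact in $L^1(\mu)$.
We can therefore fix $\ell=\ell(\delta)$ so large that
\begin{align}
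\label{ell}
c_\ell\le1+\delta,\qquad
\sup_{t\in\mathcal I_\delta}\int\big(1+|\ddot Y+b\dot Y|\big)\,d|\mu_\ell-\mu|\le\delta .
\end{align}
Under \eqref{mom} we simply take $\mu_\ell=\mu$ and $c_\ell=1$. Let
$g_\delta(t)$ be the image of $\mu_\ell$ under $Y(t)$. Then
$g_\delta\le c_\ell\rho^\delta$ and
$\|g_\delta(t)-\rho^\delta(t)\|_{L^1}\le\delta$. By \eqref{Pi}, $\dot Y$ is
bounded in $L^2(\mu)$, so $g_\delta(t)$ has a finite second moment. We set
$Q_\delta(t)=Q[g_\delta(t)]$.

\emph{Step 3: the inequality for $Q_\delta$.}
Fix $t_0\in\mathcal I_\delta$, let $T$ be the optimal map from $g_\delta(t_0)$
to $\varphi$, and put
\[
q(t)=\int Y(t,x)\cdot T(Y(t_0,x))\,d\mu_\ell(x).
\]
The pair $(Y(t),T(Y(t_0)))$ defines a coupling of $g_\delta(t)$ and $\varphi$.
Thus $q\le Q_\delta$, with equality at $t_0$. Since $|T|\le r_0$, the function
$q$ is of class $C^2$, and $|\ddot q|\le C_\delta$ independently of $t_0$. It
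follows that $Q_\delta+C_\delta t^2$ is a supremum of convex functions, hence
convex. In particular, $Q_\delta$ is twice differentiable almost everywhere, and
the singular part of its second derivative is nonnegative.

Let $t_0$ be an interior point at which $Q_\delta$ is twice differentiable. At
this point $\dot Q_\delta=\dot q$ and $\ddot Q_\delta\ge\ddot q$. Since
$\int|T|^2g_\delta\,dx=2I_*=nP_*$, the Schwarz inequality and \eqref{Pi} give
\begin{align}
\label{Qd1}
\dot Q_\delta^2\le c_\ell\,nP_*\int(\rho|u|^2)^\delta dx .
\end{align}
We next use \eqref{ell} and \eqref{moll}, and apply Lemma \ref{lem_stress} to
$c_\ell^\gamma\Pi\ge g_\delta^\gamma\Id$. This yields
\begin{align}
\nonumber
\ddot Q_\delta+b\dot Q_\delta&\ge\int\rho^\delta(a+bU)\cdot T\,dx-r_0\delta\\
\label{Qd2}
&\ge c_\ell^{-\gamma}nP_*\Big(\frac1{P_*}\int g_\delta^\gamma\,dx\Big)^{1+1/\kappa}
-r_0\big(\delta+\|e_\delta\|_{L^1}\big).
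\end{align}
By the sign of the singular part, \eqref{Qd2} also holds in the sense of
distributions.

\emph{Step 4: the limit $\delta\to0$.}
The integral in \eqref{Qd1} is a mollification of $\mathcal K$ in time. Hence,
along a sequence, $\dot Q_\delta$ converges weakly-$*$ in
$L^\infty_{\rm loc}(0,\infty)$ to a function $\mathcal V$ with
$\mathcal V^2\le nP_*\mathcal K$. For each $t>0$, $g_\delta(t)$ tends to
$\rho(t)$ in the sense of distributions, and therefore
$\liminf\int g_\delta^\gamma dx\ge\mathcal P(t)$. Testing \eqref{Qd2} with a
nonnegative function and using Fatou's lemma, we obtain \eqref{V}.

Under \eqref{mom} we have $g_\delta=\rho^\delta$. As in \eqref{bb}, the curve
$\rho(t)$ is locally Lipschitz for $W_2$. Since $W_2^2$ is convex under
averaging, $W_2(\rho^\delta(t),\rho(t))=O(\delta)$ locally uniformly. By the
formula $Q=I+I_*-\Psi$, the functional $Q$ is Lipschitz on $W_2$-bounded sets.
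Thus $Q_\delta(t)\to Q[\rho(t)]$ locally uniformly, and
$\mathcal V=\frac d{dt}Q[\rho(t)]$.
\end{proof}

For Proposition \ref{prop_L} we need a weighted Poincar\'e inequality. We denote
by $Dh$ the derivative measure of a function $h$ of locally bounded variation.

\begin{lemma}\label{lem_poin}
Suppose that $h\in BV_{\rm loc}(\mathcal B)$ vanishes on a set whose measure
with respect to $\varphi\,dz$ is at least $M/2$. Then
\[
\int_{\mathcal B}\varphi|h|\,dz\le C\int_{\mathcal B}\varphi^\gamma\,d|Dh| .
\]
\end{lemma}

\begin{proof}
Choose a smaller concentric ball $\mathcal B_1$ such that
$|z|^2-n\varphi^{\gamma-1}\ge r_0^2/2$ on $\mathcal B\setminus\mathcal B_1$. Let
$\bar h$ be the mean of $h$ over $\mathcal B_1$. For $\tau>0$, the Lipschitz
field $z(\varphi^\gamma-\tau)_+$ has compact support in $\mathcal B$.
Integrating its divergence against $|h-\bar h|$ and using \eqref{phi}, we find
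\[
\int_{\varphi^\gamma>\tau}(|z|^2-n\varphi^{\gamma-1})\varphi\,|h-\bar h|\,dz
\le r_0\int_{\mathcal B}\varphi^\gamma\,d|Dh| .
\]
We let $\tau\to0$ and use the usual Poincar\'e inequality on $\mathcal B_1$, where
$\varphi\ge c$. This gives
$\int_{\mathcal B}\varphi|h-\bar h|\,dz\le C\int_{\mathcal B}\varphi^\gamma d|Dh|$.
By the hypothesis, the left-hand side is at least $M|\bar h|/2$, and the lemma
follows.
\end{proof}

The inequality $L\ge0$ is Otto's transport--entropy inequality \cite{Ot}. To
estimate its deficit we follow the approach used by Cordero-Erausquin \cite{Co}
for log-concave measures, which includes a median argument of Bobkov and
Houdr\'e \cite{BH}.

\begin{proof}[Proof of Proposition \ref{prop_L}]
Let $S=\nabla\psi$ be the optimal map from $\varphi$ to $g$. The convex function
$\psi$ is finite on $\mathcal B$. Hence $S\in BV_{\rm loc}(\mathcal B)$ and
$DS=A\,dz+\Sigma$, where the matrix $A$ and the singular measure $\Sigma$ are
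nonnegative. By (T1), $\det A>0$ almost everywhere and, for every Borel set
$\mathcal O$,
\begin{align}
\label{cv}
\int_{\mathcal O}g^\gamma dy=\int_{S\in\mathcal O}\varphi^\gamma(\det A)^{1-\gamma}dz .
\end{align}
Using \eqref{phi} and approximating $\varphi^\gamma$ by
$(\varphi^\gamma-\tau)_+$, we also have
\[
Q[g]=\int_{\mathcal B}\varphi\,z\cdot S\,dz
=\int_{\mathcal B}\varphi^\gamma\,(\tr A\,dz+d\tr\Sigma).
\]
Since $L[g]=\frac1{\gamma-1}\int(g^\gamma-\varphi^\gamma)dy+Q[g]-nP_*$, we arrive
at
\begin{align}
\label{Lform}
L[g]=\int_{\mathcal B}\varphi^\gamma\big(G(A)\,dz+d\tr\Sigma\big),\qquad
G(A)=\tr A-n+\frac{(\det A)^{1-\gamma}-1}{\gamma-1}.
\end{align}
If $a_1,\dots,a_n$ are the eigenvalues of $A$, then
\[
G(A)\ge\sum_{i=1}^n(a_i-1-\log a_i)\ge c\min\{|A-\Id|,|A-\Id|^2\}.
\]
In particular $L:=L[g]\ge0$.

Put $\xi(z)=S(z)-z$, so that $\int\varphi\,\xi\,dz=0$. We split its derivative
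into a small part and a large part by setting
\[
\alpha=|A-\Id|\,1_{\{|A-\Id|\le1\}},\qquad
\nu=|A-\Id|\,1_{\{|A-\Id|>1\}}\,dz+\tr\Sigma .
\]
By \eqref{Lform},
\begin{align}
\label{split}
\int_{\mathcal B}\varphi^\gamma\alpha^2dz+\int_{\mathcal B}\varphi^\gamma d\nu\le CL .
\end{align}
The function $\Lambda(r)=\sqrt{1+r^2}-1$ is convex and satisfies
$\Lambda(r)\sim\min\{|r|,r^2\}$ and $|d\Lambda/dr|\le\min\{1,\sqrt{2\Lambda}\}$.
Let $m_i$ be a median of the component $\xi_i$ with respect to $\varphi\,dz$,
and let $h$ be either of the functions $\Lambda((\xi_i-m_i)_\pm)$. The chain
rule for a $C^1$ Lipschitz function of a $BV$ function
\cite[Theorem 3.96]{AFP} gives $|Dh|\le\sqrt{2h}\,\alpha\,dz+\nu$. By Lemma
\ref{lem_poin}, \eqref{split} and $\varphi^\gamma\le C\varphi$,
\[
\int\varphi h\,dz\le CL^{1/2}\Big(\int\varphi h\,dz\Big)^{1/2}+CL .
\]
The left-hand side is finite, so it is at most $CL$. Therefore
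$\int\varphi\Lambda(\xi_i-m_i)\,dz\le CL$. Since $\xi_i$ has mean zero, Jensen's
inequality then gives $\Lambda(m_i)\le CL$. Combining these bounds and summing
over $i$, we conclude that
\begin{align}
\label{xi}
\int\varphi\min\{|\xi|,|\xi|^2\}\,dz\le CL .
\end{align}

Where $|S|>2r_0$, we have $|\xi|\ge|S|/2>r_0$. Since
$2\Psi[g]=\int\varphi|\xi|^2dz$, this proves the second inequality in
\eqref{L1}. Moreover, $(\det A)^{1-\gamma}\le C(G(A)+1)$, so \eqref{cv},
\eqref{Lform} and \eqref{xi} give\[
\int_{|y|>2r_0}g^\gamma dy\le CL+C\int_{|\xi|>r_0}\varphi\,dz\le CL .
\]
Finally, $|\xi|\le5r_0$ where $|S|\le4r_0$, and $|\xi|^2\le2|S|^2$ where
$|S|>4r_0$. Thus \eqref{L2} also follows from \eqref{xi}.
\end{proof}

\end{document}
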